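\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HZ}{\mathrm{HZ}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\pagestyle{plain}

\title{Hofer-Zehnder capacity of unit disk cotangent bundles and a discrete action functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37J46, Secondary: 53D35, 70H12}

\begin{abstract}
K.~Irie showed that the unit disk cotangent bundle of a closed manifold has finite Hofer-Zehnder capacity when the evaluation map on a noncontractible component of the free loop space has a section. We give an elementary proof of this theorem. In place of Floer homology and the loop product, it uses an explicit family of proper functions on a finite-dimensional manifold and one mod $2$ intersection number.
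\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
Our subject is a finiteness theorem of Irie \cite{I1} for the Hofer-Zehnder capacity. We begin with the definition of this capacity \cite{HZ}. On a symplectic manifold $(X,\omega)$, possibly with boundary, a function $H$ determines a vector field $X_H$ by $\omega(X_H,\cdot\,)=-dH$. Call $H\in C^\infty(X)$ \textit{nice} if:
\begin{itemize}
\item $H\ge0$, and $H$ vanishes on some nonempty open set.
\item $H=\max H$ outside a compact subset of $\interior X$.
\item $X_H$ has no nonconstant periodic orbit of period $\le1$.
\end{itemize}
The capacity $c_{\HZ}(X,\omega)$ is the supremum of $\max H$ over all nice $H$.

For a closed Riemannian manifold $M$ of dimension $n$, we use the following notation.
\begin{itemize}
\item $\|\cdot\|$ is the Riemannian norm, $DT^*M:=\{(q,p)\in T^*M\mid\|p\|\le1\}$, and $\omega_M:=d(p\,dq)$.
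\item $\Lambda^\alpha_M$ is the space of $W^{1,2}$ loops $S^1=\R/\Z\to M$ in a free homotopy class $\alpha$. The class is \textit{nontrivial} if its loops are not contractible.
\item $\ev:\Lambda^\alpha_M\to M$ is the map $\gamma\mapsto\gamma(0)$.
\end{itemize}

\begin{thm}[Irie]\label{thm:main}
Let $M$ be a closed Riemannian manifold. If $\ev:\Lambda^\alpha_M\to M$ has a continuous section for some nontrivial class $\alpha$, then $c_{\HZ}(DT^*M,\omega_M)<\infty$.
\end{thm}

In \cite{I1}, $M$ is oriented and the section is smooth. We need neither assumption. Taking the orbits of an action as the section, one obtains:

\begin{cor}\label{cor:circle}
If $M$ carries a smooth circle action all of whose orbits are noncontractible loops, then $c_{\HZ}(DT^*M,\omega_M)<\infty$.
\end{cor}

The proof in \cite{I1} combines spectral invariants with the theorem of Abbondandolo-Schwarz \cite{AS} that identifies the pair-of-pants product with the loop product. Irie later gave a short proof of Corollary \ref{cor:circle} \cite{I2}. It uses an action selector from Floer theory, and lifts the action to $T^*M$. Such a lift is not available for a general section, since the maps $q\mapsto s(q)(t)$ given by a section $s$ need not be invertible. Bro\'ci\'c-Cant \cite{BC} compare the two products in a different way, again within Floer theory. For finiteness under other hypotheses, see \cite{AFO}, \cite{FP}.

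The proof below uses no holomorphic curves, no infinite-dimensional analysis and no existence theorem for generating functions. From outside we need only basic differential topology \cite{Hirsch}: Whitney's embedding and approximation theorems, tubular neighborhoods, Sard's theorem and transversality.

\subsection{Idea of the proof}
We deduce Theorem \ref{thm:main} from the following statement.

\begin{thm}\label{thm:orbit}
Let $f:[0,1]\times M\to M$, $(t,q)\mapsto f_t(q)$, be a smooth map such that $f_0=f_1=\id_M$ and none of the loops $t\mapsto f_t(q)$ is contractible. Set $\ell:=\max_{t,q}\|\partial_tf_t(q)\|$. If $G\in C_0^\infty(\interior DT^*M)$ and $\max G>2\ell$, then $X_G$ has a nonconstant periodic orbit of period $\le1$.
\end{thm}

Suppose that there is no such orbit, and take regular values $0<a<b<\max G$ of $G$ with $b-a>2\ell$. We define a function $F_{\tau,t}$ on a finite-dimensional manifold. Its critical points with positive value approximate trajectories of $X_G$ of duration $\tau\le1$, whose projections run from some $q$ to $f_t(q)$ and are homotopic to $(f_u(q))_{0\le u\le t}$. The argument rests on four facts.
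\begin{enumerate}
\item[(a):] For $t=0$ and small $\tau$, a cycle in $\{F\le a\}$ links a cycle in $\{F\ge b\}$.
\item[(b):] For $t=0$, the levels $a$ and $b$ are regular for all $\tau\le1$. So the link survives until $\tau=1$.
\item[(c):] As $t$ goes from $0$ to $1$, the relevant critical values move with speed less than $\ell$. So the link survives between the levels $a+\ell$ and $b-\ell$.
\item[(d):] For $t=1$ there is no critical value $\ge a$, since it would give a noncontractible periodic orbit.
\end{enumerate}
A link forces a critical value, so (c) and (d) contradict each other.

Several ideas here are borrowed. Passing to a noncontractible class along the section, at a cost in action given by the length of its loops, is Irie's idea \cite{I1}, \cite{I2}. Discrete action functionals go back to Chaperon \cite{Ch}; for cotangent bundles see \cite{LS}, \cite{Go}. Linking arguments for the action are classical \cite{BR}, \cite{HV}, \cite{HZ}, and (b) is the usual rescaling argument for action selectors \cite{FGS}. Our contribution is to place the section in the boundary condition of an explicit proper function, where it need not be invertible and no product structure is required.

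\subsection{Organization of the paper}
Section 2 defines $F_{\tau,t}$ and states what we need about its critical points (Proposition \ref{prop:crit}). Section 3 treats linking. Theorems \ref{thm:orbit} and \ref{thm:main} are proved in section 4. Section 5 contains the proof of Proposition \ref{prop:crit}, which is essentially the convergence of Euler's method. Section 6 gives a bound for the capacity in terms of lengths of loops.

\section{The discrete action functional}
In sections 2--5, $f$, $\ell$ and $G$ are as in Theorem \ref{thm:orbit}. Aiming at a contradiction, we assume:
\begin{enumerate}
\item[$(*)$] Every periodic orbit of $X_G$ of period $\le1$ is constant.
\end{enumerate}
We extend $G$ by zero to $T^*M$ and set $S:=\supp G$. By Sard's theorem, we can fix regular values $a,b$ of $G$ with
\[
0<a<b<\max G,\qquad b-a>2\ell.
\]

\subsection{Preliminaries}
Take a maximum point of $G$, and embed $M$ in some $\R^N$ so that the base point of this covector is $0$. We may assume that $M$ contains the disk
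\[
\Delta:=\{y\in\R^n\mid|y|<\varepsilon\}\subset\R^n\times\{0\}
\]
for some $\varepsilon>0$. Indeed, after a rotation $M$ is, near $0$, the graph of a smooth map $g:\R^n\to\R^{N-n}$, and we apply $(y,y')\mapsto(y,y'-g(y))$. The embedding need not be isometric.

Let $\ip{\cdot}{\cdot}$ and $|\cdot|$ be the Euclidean product and norm. We use this product to identify $T^*M$ with $TM\subset M\times\R^N$, so that $\omega_M=d\ip{\xi}{dq}$ at $(q,\xi)\in TM$. The chosen maximum point becomes $(0,\xi_*)$ with $\xi_*\in\R^n$. Since $S\subset\interior DT^*M$,
\begin{equation}\label{eq:pairing}
|\ip{\xi}{w}|<\ell\qquad\text{if }(q,\xi)\in S,\ w\in T_qM,\ \|w\|\le\ell.
\end{equation}

Let $\Pi_q:\R^N\to T_qM$ be the orthogonal projection. For $(q,p)\in M\times\R^N$, we write $\xi:=\Pi_qp$ and $\eta:=p-\xi$. Fix $R>0$ with $S\subset\{|\xi|<R\}$, and a smooth convex function $\nu:[0,\infty)\to[0,\infty)$ with $\nu=0$ on $[0,R^2]$ and $\nu'=1$ near $\infty$. Define functions on $M\times\R^N$ by
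\[
K(q,p):=G(q,\xi)+\nu(|\xi|^2)+|\eta|^2,\qquad L:=K-\ip{p}{\nabla_pK}.
\]
The partial gradients $\nabla_qK\in T_qM$ and $\nabla_pK\in\R^N$ refer to the Euclidean metric on $M\times\R^N$. Let $X$ be the Hamiltonian vector field of $K|_{TM}$.

\begin{lem}\label{lem:K}
There is a constant $A>0$ such that:
\begin{enumerate}
\item $K\ge|p|^2-A$ and $L\le A-|p|^2$. Moreover, $L(q,p)\le0$ unless $(q,\xi)\in S$.
\item $|\nabla_pK|\le A(1+|p|)$ and $|\nabla_qK|\le A(1+|p|^2)$. The component of $\nabla_pK$ normal to $T_qM$ is $2\eta$.
\item $X=X_G$ near $S$. The flow $\varphi^u$ of $X$ is complete and preserves $S$.
\end{enumerate}
\end{lem}
\begin{proof}
We have
\[
L=\bigl(G-\ip{\xi}{\nabla_\xi G}\bigr)+\bigl(\nu(|\xi|^2)-2|\xi|^2\nu'(|\xi|^2)\bigr)-|\eta|^2.
\]
The first bracket is bounded and vanishes off $S$. The second is at most $-\nu(|\xi|^2)$, because $\nu(r)\le r\nu'(r)$ by convexity. As $\nu(r)-r$ is bounded, (1) follows. (2) holds because $dG$, $\nu'$ and the derivative of $q\mapsto\Pi_q$ are bounded. (3) holds because $K|_{TM}$ is proper and equals $G$ near $S$.
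\end{proof}

\subsection{Definition of the functional}
Let $k\ge2$ be an integer. For $t\in[0,1]$ and $\bq=(q_0,\dots,q_{k-1})\in M^k$, we always put
\[
q_k:=f_t(q_0).
\]
Fix a compact tubular neighborhood $U$ of $M$ in $\R^N$, independent of $k$, with retraction $\pi:U\to M$. Let $Y$ be the compact set of all $(t,\bq)$ for which the polygon $q_0q_1\cdots q_k$ lies in $U$. Each $(t,\bq)\in Y$ gives a loop in $M$: follow the image of the polygon under $\pi$, then return along $f_u(q_0)$ as $u$ decreases from $t$ to $0$. This loop depends continuously on $(t,\bq)$. Hence $Y$ is the disjoint union of two compact sets: $Y_0$, where the loop is contractible, and $Y_1$, where it is not. Choose a smooth function $\beta:[0,1]\times M^k\to[0,\infty)$ with
\[
\beta=0\ \text{ near }Y_0,\qquad\beta=A\ \text{ on }Y_1.
\]

For $\tau\in(0,1]$ and $t\in[0,1]$, define a function on $E:=M^k\times(\R^N)^k$ by
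\[
F_{\tau,t}(\bq,\bp):=\frac1k\sum_{i=0}^{k-1}K(q_i,p_i)-\frac1\tau\sum_{i=0}^{k-1}\ip{p_i}{q_{i+1}-q_i}-\beta(t,\bq).
\]
The purpose of $\beta$ is to push critical points in the wrong homotopy class below level $0$. By Lemma \ref{lem:K} (1), $F_{\tau,t}\to+\infty$ as $|\bp|\to\infty$, uniformly for $(\tau,t)$ in compact sets. In particular, its sublevel sets are compact.

\subsection{Critical points}
The proof of the next proposition is given in section 5.

\begin{prop}\label{prop:crit}
For all sufficiently large $k$, the following hold.
\begin{enumerate}
\item For every $\tau\in(0,1]$, both $a$ and $b$ are regular values of $F_{\tau,0}$.
\item For every $t\in[0,1]$, we have $|\partial_tF_{1,t}|<\ell$ at each critical point of $F_{1,t}$ with value $\ge a$.
\item $F_{1,1}$ has no critical value $\ge a$.
\end{enumerate}
\end{prop}

\section{Linking}
In this section $k\ge2$ is fixed. In section 3.1 we define linked functions and show that $F_{\tau,0}$ is linked for small $\tau$. In section 3.2 we show that linking forces a critical value and persists under deformations.

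\subsection{Two submanifolds}
Here $t=0$, and indices are taken modulo $k$. Write
\[
\bar K:=\frac1k\sum_iK(q_i,p_i),\qquad
Q:=\sum_i\ip{p_i}{q_{i+1}-q_i}=-\sum_i\ip{p_i-p_{i-1}}{q_i},
\]
so that $F_{\tau,0}=\bar K-Q/\tau-\beta$. Let $p'\in\R^n$ denote the first $n$ coordinates of $p\in\R^N$, and define $\sigma:\R^n\to\Delta$ by $\sigma(w):=\varepsilon w/\sqrt{1+|w|^2}$. Set
\begin{align*}
B&:=\{(\bq,\bp)\mid\exists\,\zeta\in T_{q_0}M:\ |\zeta|\le R,\ p_i=\zeta+q_{i+1}-q_i\ \text{ for all }i\},\\
Z&:=\{(\bq,\bp)\mid p_0'=\xi_*,\ q_i=\sigma(p_i'-p_{i-1}')\ \text{ for all }i\}.
\end{align*}
$B$ is a disk bundle over $M^k$, hence a compact manifold with boundary, of dimension $nk+n$. $Z$ is a graph over an affine subspace of $(\R^N)^k$, hence a properly embedded submanifold of $E$, of codimension $nk+n$. The two expressions for $Q$ give:
\begin{itemize}
\item On $B$, $Q=\sum_i|q_{i+1}-q_i|^2\ge0$. If $Q=0$, then $(q_i,p_i)=(q_0,\zeta)$ for all $i$.
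\item On $Z$, $Q=-\sum_i\ip{w_i}{\sigma(w_i)}\le0$, where $w_i:=p_i'-p_{i-1}'$. If $Q=0$, then $(q_i,p_i')=(0,\xi_*)$ for all $i$.
\end{itemize}

\begin{lem}\label{lem:intersect}
No homotopy of the inclusion $B\to E$ that is fixed on $\partial B$ can move $B$ off $Z$.
\end{lem}
\begin{proof}
On $B\cap Z$ we have $Q=0$. So $B\cap Z$ is the single point where $(q_i,p_i)=(0,\xi_*)$ for all $i$. This point is not in $\partial B$, as $|\xi_*|<R$. Since $M$ is flat near $0$, a vector tangent to both $B$ and $Z$ at this point satisfies
\[
\dot p_i=\dot\zeta+\dot q_{i+1}-\dot q_i,\qquad\dot q_i=\varepsilon(\dot p_i'-\dot p_{i-1}'),\qquad\dot p_0'=0,
\]
with $\dot\zeta,\dot q_i\in\R^n$. Computing $\sum_i\ip{\dot p_i}{\dot q_{i+1}-\dot q_i}$ in the same two ways gives
\[
\sum_i|\dot q_{i+1}-\dot q_i|^2=-\varepsilon^{-1}\sum_i|\dot q_i|^2.
\]
Hence $\dot q_i=0$, and then $\dot p_i=\dot\zeta=\dot p_0'=0$. So the intersection is transverse.

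If there were a homotopy as in the statement, we could make it smooth and transverse to $Z$, keeping it fixed on the boundary of $B\times[0,1]$. The preimage of $Z$ would be a compact $1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

For $c<d$, we say that a function $F$ on $E$ is \textit{$(c,d)$-linked} if there is a diffeomorphism $\psi$ of $E$ such that $F\le c$ on $\psi(\partial B)$ and $F\ge d$ on $\psi(Z)$.

\begin{lem}\label{lem:small}
$F_{\tau,0}$ is $(a,b)$-linked for all sufficiently small $\tau>0$.
\end{lem}
\begin{proof}
We take $\psi=\id$. On $\partial B\cap\{Q=0\}$ we have $\bar K=0$, by the choice of $R$ and $\nu$. So $Q$ has a positive lower bound on the compact set $\partial B\cap\{\bar K\ge a\}$, and $F_{\tau,0}\le a$ there for small $\tau$. On the rest of $\partial B$, we have $F_{\tau,0}\le\bar K<a$.

On $Z$ the polygon lies in $\Delta$, so $\beta=0$. On $Z\cap\{Q=0\}$ we have $\bar K\ge\max G>b$. So $Q$ has a negative upper bound on the compact set $Z\cap\{\bar K\le b\}$, and $F_{\tau,0}\ge b$ there for small $\tau$. On the rest of $Z$, we have $F_{\tau,0}\ge\bar K>b$.
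\end{proof}

\subsection{Deformation}
The next two lemmas are standard applications of gradient flows.

\begin{lem}\label{lem:minimax}
If $F\in C^\infty(E)$ has compact sublevel sets and is $(c,d)$-linked, then it has a critical value $\ge d$.
\end{lem}
\begin{proof}
Suppose not. Take a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,c]$ and $\chi=1$ on $[d,\infty)$. The flow of $-\chi(F)\nabla F$ exists for all positive times and fixes $\psi(\partial B)$. As $|\nabla F|$ has a positive lower bound on the compact set $\{d\le F\le\max_{\psi(B)}F\}$, the flow carries $\psi(B)$ into $\{F<d\}$ in finite time. This set is disjoint from $\psi(Z)$, contradicting Lemma \ref{lem:intersect}.
\end{proof}

\begin{lem}\label{lem:move}
Let $(u,z)\mapsto F_u(z)$ be a smooth proper function on $[u_0,u_1]\times E$, and let $c(u)<d(u)$ be smooth functions. Suppose that at each critical point $z$ of $F_u$,
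\[
F_u(z)=c(u)\Rightarrow\partial_uF_u(z)<c'(u),\qquad
F_u(z)=d(u)\Rightarrow\partial_uF_u(z)>d'(u).
\]
If $F_{u_0}$ is $(c(u_0),d(u_0))$-linked, then $F_{u_1}$ is $(c(u_1),d(u_1))$-linked.
\end{lem}
\begin{proof}
Take a compactly supported smooth function $\chi$ on $[u_0,u_1]\times\R$, equal to $-1$ on the graph of $c$ and to $1$ on the graph of $d$. For $\mu>0$, let $\theta_u$ be the isotopy with $\theta_{u_0}=\id$ generated by the compactly supported vector field $\mu\,\chi(u,F_u)\nabla F_u$. Along a trajectory, at a time when $F_u=c(u)$,
\[
\frac{d}{du}\bigl(F_u-c(u)\bigr)=\partial_uF_u-c'(u)-\mu|\nabla F_u|^2.
\]
For large $\mu$ this is always negative, because $\nabla F_u\ne0$ on the compact set of $(u,z)$ where $F_u=c(u)$ and $\partial_uF_u\ge c'(u)$. So trajectories cannot leave $\{F_u\le c(u)\}$. In the same way, they cannot leave $\{F_u\ge d(u)\}$. Now replace $\psi$ by $\theta_{u_1}\circ\psi$.
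\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Assume $(*)$, and fix $k$ as in Proposition \ref{prop:crit}. By Lemma \ref{lem:small}, $F_{\tau_0,0}$ is $(a,b)$-linked for some $\tau_0\in(0,1)$.

Apply Lemma \ref{lem:move} to $(F_{\tau,0})_{\tau_0\le\tau\le1}$ with the constant levels $a$ and $b$. Its hypothesis is vacuous by Proposition \ref{prop:crit} (1). So $F_{1,0}$ is $(a,b)$-linked.

Apply it again to $(F_{1,t})_{0\le t\le1}$ with the levels $a+\ell t<b-\ell t$. Its hypothesis holds by Proposition \ref{prop:crit} (2). So $F_{1,1}$ is $(a+\ell,b-\ell)$-linked.

By Lemma \ref{lem:minimax}, $F_{1,1}$ has a critical value $\ge b-\ell>a$. This contradicts Proposition \ref{prop:crit} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be a continuous section of $\ev$. The map $(t,q)\mapsto s(q)(t)$ is continuous on $[0,1]\times M$ and equals $q$ for $t=0,1$. By smooth approximation, it is homotopic relative to $\{0,1\}\times M$ to a smooth map $f$. The loops of $f$ lie in $\alpha$, so Theorem \ref{thm:orbit} applies.

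If $H$ is nice on $DT^*M$, then $G:=\max H-H$ lies in $C_0^\infty(\interior DT^*M)$, with $\max G=\max H$ and $X_G=-X_H$. Hence $\max H\le2\ell$. This proves
\begin{equation}\label{eq:bound}
c_{\HZ}(DT^*M,\omega_M)\le2\ell.
\end{equation}
\end{proof}

\section{Proof of Proposition \ref{prop:crit}}
Let $(\bq,\bp)$ be a critical point of $F_{\tau,t}$ with value $\ge a$. Put
\[
h:=\tau/k,\quad\Pi_i:=\Pi_{q_i},\quad\xi_i:=\Pi_ip_i,\quad\eta_i:=p_i-\xi_i,\quad x_i:=(q_i,\xi_i)\in TM.
\]
If $t\in\{0,1\}$, then $q_k=q_0$, and we also put $p_k:=p_0$. We call this the \textit{closed case}. The constants implicit in $O(\cdot)$ are independent of $k$, $\tau$, $t$, the indices and the critical point. The proof has four steps.

\medskip
\textbf{Step 1:} For large $k$, we have $(t,\bq)\in Y_0$.

Differentiating $F_{\tau,t}$ in $p_i$ gives
\begin{equation}\label{eq:q}
q_{i+1}-q_i=h\nabla_pK(q_i,p_i)\qquad(0\le i<k).
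\end{equation}
Substituting this into $F_{\tau,t}$, we find
\begin{equation}\label{eq:value}
0<F_{\tau,t}(\bq,\bp)=\frac1k\sum_{i=0}^{k-1}L(q_i,p_i)-\beta(t,\bq).
\end{equation}
By Lemma \ref{lem:K} (1),
\begin{equation}\label{eq:L2}
\beta(t,\bq)+\frac1k\sum_{i=0}^{k-1}|p_i|^2<A.
\end{equation}
Thus $|p_i|=O(k^{1/2})$, and \eqref{eq:q} gives $|q_{i+1}-q_i|=O(k^{-1/2})$. So $(t,\bq)\in Y$ for large $k$. Since $\beta(t,\bq)<A$, this point is not in $Y_1$.

\medskip
From now on $k$ is this large, so $\beta$ vanishes near $(t,\bq)$. Differentiating $F_{\tau,t}$ in $q_i$ then gives
\begin{equation}\label{eq:p}
\Pi_i(p_i-p_{i-1})=-h\nabla_qK(q_i,p_i)\qquad(1\le i<k).
\end{equation}
In the closed case, differentiating in $q_0$ shows that \eqref{eq:p} holds for $i=k$ too, and we include this index in Steps 2 and 3.

\medskip
\textbf{Step 2:} $p_i=O(1)$, $\eta_i=O(h)$ and $x_i-x_{i-1}=O(h)$.

Set $e_i:=h(1+|p_i|^2)$. By \eqref{eq:L2}, $\sum_{i<k}e_i\le1+A$. Since $M$ is a compact submanifold, the component of $q_{i+1}-q_i$ normal to $T_{q_i}M$ is $O(|q_{i+1}-q_i|^2)=O(he_i)$. By \eqref{eq:q} and Lemma \ref{lem:K} (2), this component equals $2h\eta_i$. Hence $\eta_i=O(e_i)$. Next, \eqref{eq:q}, \eqref{eq:p} and Lemma \ref{lem:K} (2) give
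\[
\xi_i-\xi_{i-1}=\Pi_i(p_i-p_{i-1})+(\Pi_i-\Pi_{i-1})p_{i-1}=O(e_i+e_{i-1}).
\]
So $\sum_i|\xi_i-\xi_{i-1}|=O(1)$. By \eqref{eq:L2}, $|\xi_j|^2<A$ for some $j$. Therefore all $\xi_i$, and so all $p_i$, are $O(1)$. It follows that $e_i=O(h)$, which gives the other two estimates.

\medskip
\textbf{Step 3:} For all $i,j$,
\begin{align}
x_i-x_{i-1}&=hX(x_i)+O(h^2),\label{eq:euler}\\
x_i&=\varphi^{(i-j)h}(x_j)+O(h).\label{eq:shadow}
\end{align}

By Step 2, all $x_i$ lie in a fixed compact part of the submanifold $TM\subset\R^{2N}$, and $(x_i-x_{i-1})/h$ differs by $O(h)$ from a vector $V=(\dot q,\dot\xi)$ tangent to $TM$ at $x_i$. We also have
\[
\Pi_i(\xi_i-\xi_{i-1})-\Pi_i(p_i-p_{i-1})=(\Pi_i-\Pi_{i-1})\eta_{i-1}=O(h^2).
\]
Hence \eqref{eq:q} and \eqref{eq:p} give
\[
\dot q=\nabla_pK(x_i)+O(h),\qquad\Pi_i\dot\xi=-\nabla_qK(x_i)+O(h).
\]
For each unit vector $W=(\delta q,\delta\xi)$ tangent to $TM$ at $x_i$, we obtain
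\[
\omega_M(V,W)=\ip{\dot\xi}{\delta q}-\ip{\dot q}{\delta\xi}=-dK(W)+O(h).
\]
As $\omega_M$ is nondegenerate, $V=X(x_i)+O(h)$. This proves \eqref{eq:euler}.

By \eqref{eq:euler}, $x_i=\varphi^h(x_{i-1})+O(h^2)$. The maps $\varphi^u$ with $|u|\le1$ are uniformly Lipschitz on compact sets. So for $j\le i$,
\[
|x_i-\varphi^{(i-j)h}(x_j)|\le\sum_{m=j+1}^{i}\bigl|\varphi^{(i-m)h}(x_m)-\varphi^{(i-m)h}(\varphi^h(x_{m-1}))\bigr|=O(kh^2).
\]
Since $kh\le1$, this is \eqref{eq:shadow} for $j\le i$. Applying $\varphi^{(j-i)h}$ gives the other case.

\medskip
\textbf{Step 4:} Conclusion.

By \eqref{eq:value}, $L(q_j,p_j)>0$ for some $j$, and then $x_j\in S$ by Lemma \ref{lem:K} (1). Since $S$ is invariant, \eqref{eq:shadow} shows that every $x_i$ is within $O(h)$ of $S$.

To prove (2), let $\tau=1$. Then
\[
\partial_tF_{1,t}(\bq,\bp)=-\ip{p_{k-1}}{w},\qquad w:=\partial_tf_t(q_0)\in T_{q_k}M,\quad\|w\|\le\ell.
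\]
The point $(q_k,p_{k-1})$ is within $O(h)$ of $S$. By \eqref{eq:pairing} and compactness, $|\ip{p_{k-1}}{w}|<\ell$ for all large $k$.

To prove (1) and (3), consider any sequence of critical points as above in the closed case, with $k\to\infty$. Passing to a subsequence, we may assume that $x_0\to x\in S$ and $\tau\to\tau_\infty\in[0,1]$. We claim that $X(x)=0$.
\begin{itemize}
\item If $\tau_\infty>0$, then $x_k=x_0$ and \eqref{eq:shadow} give $\varphi^{\tau_\infty}(x)=x$. This is a periodic orbit of $X_G$, so it is constant by $(*)$.
\item If $\tau_\infty=0$, then $x_i\to x$ uniformly in $i$, by \eqref{eq:shadow}. Summing \eqref{eq:euler} over $1\le i\le k$ gives $\frac1k\sum_iX(x_i)=O(h)$, so $X(x)=0$.
\end{itemize}
Thus $x$ is a critical point of $G$. By \eqref{eq:shadow} and Step 2, $(q_i,p_i)\to x$ uniformly in $i$.

By \eqref{eq:value}, the critical values converge to $L(x)=G(x)$, which is neither $a$ nor $b$. If (1) failed for infinitely many $k$, there would be such a sequence with all values in $\{a,b\}$. This proves (1).

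If (3) failed for infinitely many $k$, there would be such a sequence with $t=1$. Its polygons shrink to a point. So the loop associated with $(1,\bq)$ is eventually homotopic to the reverse of $u\mapsto f_u(q_0)$, which is not contractible. Then $(1,\bq)\in Y_1$, contradicting Step 1. This proves (3). \qed

\section{Quantitative refinement of the main result}
The estimate \eqref{eq:bound} gives the following bound, which is Conjecture 7.2 in the 2011 preprint version of \cite{I1}. We claim no novelty for the constant. It appears in \cite{I2} for circle actions, and bounds of this kind are derived from the filtered pair-of-pants product in \cite[\S1.4]{BC} and \cite{BS}.

\begin{thm}
Let $M$ be a closed Riemannian manifold and $\alpha$ a nontrivial class. If $\ev:\Lambda^\alpha_M\to M$ has a continuous section $s$ whose loops all have length $<c$, then $c_{\HZ}(DT^*M,\omega_M)\le2c$.
\end{thm}
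\begin{proof}
Embed $M$ in $\R^N$, with a tubular retraction $\pi$. Take a fine partition of unity $(\rho_j)$ on $M$, points $y_j\in\supp\rho_j$, and smooth loops $\gamma_j$ in $\R^N$ that are $W^{1,2}$-close to $s(y_j)$. Set
\[
f_t(q):=\pi\Bigl(q+\sum_j\rho_j(q)\bigl(\gamma_j(t)-\gamma_j(0)\bigr)\Bigr).
\]
Then $f$ is smooth, $f_0=f_1=\id_M$, and the loops $t\mapsto f_t(q)$ are uniformly $W^{1,2}$-close to $s(q)$. So they lie in $\alpha$ and have length $<c$. Choose $\delta>0$ so that
\[
\lambda(t,q):=\int_0^t\bigl(\|\partial_uf_u(q)\|^2+\delta^2\bigr)^{1/2}\,du
\]
satisfies $\lambda(1,q)<c$ for all $q$. Use $\lambda(t,q)/\lambda(1,q)$ as the new parameter on each loop. The resulting map is smooth and has $\ell<c$, so \eqref{eq:bound} applies.
\end{proof}

The factor $2$ cannot be lowered. If $M$ is a circle of length $\ell$, then $DT^*M$ is an annulus of area $2\ell$, and it contains disks of every smaller area.

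\end{document}
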